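\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title[Prime divisors in orbits of polarized endomorphisms]{Prime divisors in orbits of polarized endomorphisms over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be a polarized endomorphism of a normal projective variety over a global function field, let $b$ be a point with Zariski dense orbit, and let $D$ be a divisor with infinite backward orbit. We prove that $\phi^n(b)$ has primitive prime divisors relative to $D$ for all $n$ outside a set of Banach density zero, provided that $\phi$ has no isotrivial factor or is eventually \'etale along the orbit. We also control the valuations of these primes modulo $\ell$. An example on $\PP^2$ shows that the iterates without primitive prime divisors can be infinite in number, and even Zariski dense. We give an application to the joint Galois groups of iterates of several quadratic polynomials.
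\end{abstract}
\maketitle

\section{Introduction}

Since the work of Bang and Zsigmondy, one expects almost every term of a rapidly growing arithmetic sequence to be divisible by a prime dividing no earlier term. For the orbit of a wandering point under a polynomial $\phi$ over a global function field, Hindes \cite{H} proved this when some curve $Y^\ell=\phi^m(X)$ is non-isotrivial of genus at least two. He showed moreover that the new prime can be chosen with valuation not divisible by $\ell$. Hindes and Jones \cite{HJ} gave explicit sufficient conditions, and Carney, Hindes and Tucker \cite{CHT} treated all non-isotrivial polynomials.

The closing remark of \cite{H} points toward an extension to higher dimension, along the lines of Silverman \cite{Sil}. Silverman, and later Matsuzawa \cite{Mat1}, proved under various geometric hypotheses that the iterates without primitive prime divisors are not Zariski dense. Both work in characteristic zero and assume Vojta's conjecture with truncated counting function, which is false in characteristic $p$. In this paper we prove an unconditional theorem in characteristic $p$ and in every dimension.

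Let $K$ be a global function field of characteristic $p$ with constant field $k$. Let $X\subseteq\PP^N_K$ be a normal projective variety of positive dimension, and let $\phi:X\to X$ be \emph{polarized of degree $d\geq2$}, meaning that $\phi^*\mathcal O_X(1)\cong\mathcal O_X(d)$. Let $D$ be an effective Cartier divisor on $X$. For a place $v$ and a point $x\in X(K)$ outside $D$, write $v(x,D)$ for the intersection multiplicity of the closures of $x$ and $D$ in $\PP^N_{\mathcal O_v}$. If $X=\PP^N$ and $D=\{F=0\}$, this is $v(F(x))$, with the coordinates of $x$ and the coefficients of $F$ each scaled to have minimal valuation $0$. The degree of a finite set of places is the sum of the degrees of its members.

\begin{definition}
Let $b\in X(K)$ and $\phi^n(b)\notin D$. A place $v$ is a \emph{primitive prime divisor} of $\phi^n(b)$ if
\begin{enumerate}
\item $v(\phi^n(b),D)>0$, and
\item $v(\phi^m(b),D)=0$ for all $0\leq m<n$ with $\phi^m(b)\notin D$.
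\end{enumerate}
It is \emph{$\ell$-primitive} if also $\ell\nmid v(\phi^n(b),D)$. The \emph{Zsigmondy sets} $\cZ(\phi,b,D)$ and $\cZ(\phi,b,D,\ell)$ consist of the $n$ for which there is no primitive, respectively no $\ell$-primitive, prime divisor. They include the $n$ with $\phi^n(b)\in D$.
\end{definition}

Two geometric notions replace the condition on superelliptic curves.

\begin{definition}
A component of $(\phi^m)^*D$ is \emph{new at level $m$} if it lies in no $\phi^{-i}(D)$ with $0\leq i<m$. We call $D$ \emph{exceptional} if some level has no new component. We call it \emph{$\ell$-exceptional} if, for some $m$, every new component at level $m$ has multiplicity divisible by $\ell$ in $(\phi^m)^*D$.
\end{definition}

The image of a new component at level $m\geq1$ is new at level $m-1$. So $D$ is exceptional exactly when its backward orbit has finitely many components.

\begin{definition}
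We say that $\phi$ has an \emph{isotrivial factor} if there are a geometrically integral variety $X_0/k$ of positive dimension, a rational self-map $\psi$ of $X_0$ over $k$, and a dominant rational map $\pi:X\dashrightarrow X_0\times_kK$, such that $\pi\circ\phi^r=\psi\circ\pi$ for some $r\geq1$.
\end{definition}

A set of integers has \emph{Banach density zero} if the largest proportion it occupies in an interval of length $L$ tends to $0$ as $L\to\infty$.

\begin{theorem}\label{main}
Suppose that $b\in X(K)$ has a Zariski dense orbit and that at least one of the following holds:
\begin{enumerate}
\item[(a)] $\phi$ has no isotrivial factor,
\item[(b)] $\phi$ is \'etale at $\phi^n(b)$ for all large $n$.
\end{enumerate}
Let $\ell\geq2$ be prime to $p$.
\begin{enumerate}
\item If $D$ is not exceptional, then $\cZ(\phi,b,D)$ has Banach density zero.
\item If $D$ is not $\ell$-exceptional, then $\cZ(\phi,b,D,\ell)$ has Banach density zero.
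\end{enumerate}
More precisely, let $\mathcal P_n$ be the set of primitive prime divisors of $\phi^n(b)$ in case \textup{(1)}, and of $\ell$-primitive ones in case \textup{(2)}. For every sequence $\epsilon_n\to0$, the set $\{n:\deg\mathcal P_n\leq\epsilon_nd^n\}$ has Banach density zero.
\end{theorem}

Since $\deg\mathcal P_n=O(d^n)$, the order $d^n$ is best possible. There is no condition on $d$, on the Picard rank of $X$, or on the degree, ampleness or singularities of $D$. The conditions imposed on $D$ are necessary, in (2) at least for smooth $X$ (Remark \ref{converse}). Part (2) is false if both (a) and (b) are dropped (Proposition \ref{needed}).

One would like to conclude that the Zsigmondy sets are finite, as in \cite{H}, or at least that the corresponding points are not Zariski dense, as in \cite{Sil}. Both statements are false, even when (a) and (b) hold together.

\begin{theorem}\label{example}
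Let $p$ be odd and $K=\FF_p(t)$. On $\PP^2$ take
\[\phi(x,y)=\big(x^p+tx,\ (1-t)y-y^p\big),\qquad b=(t,t),\qquad D=\{x=y\}.\]
Then $\phi$ has no isotrivial factor, it is \'etale along the orbit of $b$, and $D$ is not $\ell$-exceptional for any $\ell$. Nevertheless, $\{\phi^n(b):n\in\cZ(\phi,b,D)\}$ is Zariski dense in $\PP^2$.
\end{theorem}

Condition (b) is automatic for products of separable maps of $\PP^1$. The next two results therefore have no isotriviality hypothesis.

\begin{corollary}\label{difference}
Let $\phi_1,\phi_2\in K[x]$ be separable maps of the same degree $d\geq2$, and let $(\alpha,\beta)\in K^2$ have a Zariski dense orbit under $\phi_1\times\phi_2$. Let $\ell\geq2$ be prime to $p$. Then $\phi_1^n(\alpha)-\phi_2^n(\beta)$ has an $\ell$-primitive prime divisor for all $n$ outside a set of Banach density zero.
\end{corollary}

\begin{corollary}\label{galois}
Let $p$ be odd, and let $\phi_i(x)=(x-\gamma_i)^2+c_i\in K[x]$, $1\leq i\leq s$, have all iterates irreducible over $K$. Suppose that $(\gamma_1,\dots,\gamma_s)$ has a Zariski dense orbit under $\phi_1\times\dots\times\phi_s$. Let $K_n$ be the splitting field of the product of the polynomials $\phi_i^n$. Then $[K_n:K_{n-1}]$ has its largest possible value $2^{s2^{n-1}}$ for all $n$ outside a set of Banach density zero.
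\end{corollary}

\begin{remark}
For non-isotrivial polynomials in one variable, the finiteness proved in \cite{H,CHT} is stronger than density zero, and we do not reprove it. Theorem \ref{main} gives no rate of decay. It also leaves open the case of a separable map with an isotrivial factor and an orbit that meets the ramification locus infinitely often.
\end{remark}

The proof considers many pull-backs of $D$ at once, in place of a single cover of large genus. Several of its tools come from earlier work. Invariant measures and Poincar\'e recurrence were applied to algebraic orbits by Petsche \cite{Pet}; see also \cite{BGT}. Auxiliary forms vanishing in codimension two were used to bound greatest common divisors in \cite{GP,Mat2}, and Lemma \ref{gap} is a Mumford-type gap principle built on that idea. Differentiating a relation among units goes back to Mason \cite{Mason}, and our use of it is close to that of Abramovich and Voloch \cite{AV}. The treatment of old primes follows the pattern of \cite{GNT,H}. Simultaneous pull-backs are also used, for integral points over number fields, in \cite{Int}. Theorem \ref{example} is in the spirit of the additive examples in \cite{CGLN,XY}.

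\section{Primitive Prime Divisors and Hasse Derivatives}

Fix $X$, $\phi$ and $b$ as in Theorem \ref{main}, and put $b_n=\phi^n(b)$. The map $\phi$ is finite and surjective, and $X$ is geometrically integral because $X(K)$ is dense. Let $h$ be the Weil height. By Northcott's theorem, $h(b_n)=d^n\hat h(b)+O(1)$ with $\hat h(b)>0$.

Say that a $K$-point $z$ of a projective space \emph{meets} a closed set $Y$ at $v$ if their closures over $\mathcal O_v$ intersect in the special fiber. This relation is compatible with any finitely many given unions, intersections and morphisms, once we discard a finite set of places independent of $z$. If $z\notin Y$, the places at which $z$ meets $Y$ have total degree $O(h(z)+1)$, by the product formula. For a closed set $Y\subsetneq X$, let $\Pi_n(Y)$ be the set of places at which $b_n$ meets $Y$ if $b_n\notin Y$, and let it be empty otherwise. Thus $\deg\Pi_n(Y)=O(d^n)$.

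Choose $t$ with $K/k(t)$ finite and separable, and let $\partial_j$ be the Hasse derivatives with respect to $t$. The map $y\mapsto\sum_{j\geq0}\partial_j(y)\varepsilon^j$ is a ring homomorphism, $\partial_jt^i=\binom ijt^{i-j}$, and the common kernel of the $\partial_j$ with $j\geq1$ is $k$. Outside a finite set $S_0$ of places, $\partial_j$ acts by the same formula on expansions in $t-t(v)$. There it preserves integrality and lowers $v(y)$ by at most $j$, and by exactly $j$ if $p\nmid\binom{v(y)}j$. At places of $S_0$ it lowers valuations by a bounded amount. Hence, for fixed $j$ and all $y\in K^\times$,
\begin{equation}\label{hasse}
h(\partial_jy)\leq(j+1)h(y)+O(1),\qquad h(\partial_jy/y)\leq j\deg\{v:v(y)\neq0\}+O(1).
\end{equation}

\subsection*{Recurrence}
Let $\Omega$ be the compact space of non-principal ultrafilters on $\mathbb N$. The shift induces a homeomorphism $\omega\mapsto\omega+1$ of $\Omega$. A statement holds for \emph{$\omega$-most} $n$ if the set where it holds belongs to $\omega$. If $\mathcal E\subseteq\mathbb N$ does not have Banach density zero, a weak-$*$ limit of uniform measures on intervals gives a shift-invariant Borel probability measure $\mu$ on $\Omega$ with
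\begin{equation}\label{corr}
\mu\{\omega:\mathcal E\in\omega\}>0.
\end{equation}

Fix any shift-invariant probability measure $\mu$; ``almost all'' refers to $\mu$. A property of almost all $\omega$ holds simultaneously for all shifts of almost all $\omega$. We use Poincar\'e's recurrence theorem in the following form.
\begin{enumerate}
\item[(R)] If $\theta$ is a Borel map from a Borel set $\mathcal B\subseteq\Omega$ to a countable set, then for almost all $\omega\in\mathcal B$ there are infinitely many $r\geq1$ with $\omega+r\in\mathcal B$ and $\theta(\omega+r)=\theta(\omega)$.
\end{enumerate}

The \emph{$\omega$-closure} of a sequence of $\bar K$-points $z_n$ of a projective space is the smallest $K$-closed set containing $z_n$ for $\omega$-most $n$. It is irreducible. Since $K$ is countable, it is a Borel function of $\omega$ with countably many values. The following lemma is a form of the results of \cite{BGT,Pet}.

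\begin{lemma}\label{generic}
For almost all $\omega$, the $\omega$-closure of $(b_n)$ is $X$.
\end{lemma}

\begin{proof}
If $Y$ is the $\omega$-closure, then $\phi^r(Y)$ is the $(\omega+r)$-closure. By (R) we may assume that $\phi^r(Y)=Y$ for some $r\geq1$. Then $\bigcup_{i<r}\phi^i(Y)$ contains a tail of the orbit, so $Y=X$.
\end{proof}

We always take $\omega$ and its shifts to have this property. For a sequence $\Pi=(\Pi_n)$ of sets of places with $\deg\Pi_n=O(d^n)$, put
\[\|\Pi\|_\omega=\lim_\omega d^{-n}\deg\Pi_n.\]
This is a continuous function of $\omega$. We call $\Pi$ \emph{negligible} if it vanishes almost everywhere.

\subsection*{A gap principle}

\begin{lemma}\label{gap}
Let $\deg\Pi_n=O(d^n)$. Suppose that for almost every $\omega$ there are
\begin{itemize}
\item $K$-points $z_n$ of a projective space, with $h(z_n)=O(d^n)$ and with $\omega$-closure $Z$ of positive dimension,
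\item a closed set $\Sigma\subsetneq Z$, and
\item reduced divisors $\Gamma_m\subset Z$ with $\deg\Gamma_m=O(d^m)$ and finite sets of places $S_m$, for $m\geq0$,
\end{itemize}
with the following property. For each $m$, for $\omega$-most $n$, and at every $v\in\Pi_{n+m}\setminus S_m$, the point $z_n$ meets either $\Sigma$ or two distinct components of $\Gamma_m$. Then $\Pi$ is negligible.
\end{lemma}

\begin{proof}
The sets $\Pi'_n=\Pi_n\setminus\bigcup_{j<n}\Pi_j$ are pairwise disjoint. Put $f(\omega)=\|\Pi'\|_\omega$. We claim that, for almost every $\omega$,
\begin{equation}\label{sqrt}
\sum_{0\leq m<M}f(\omega+m)=O(\sqrt M),
\end{equation}
with a constant depending on $\omega$. Dividing by $M$ and integrating then gives $\int f\,d\mu=0$, by invariance and bounded convergence. For every $J$ we have $\|\Pi\|_\omega\leq\sum_{j<J}d^{-j}f(\omega-j)+O(d^{-J})$, so the lemma follows.

The places at which $z_n$ meets $\Sigma$ contribute $O(d^{-m})$ to $f(\omega+m)$. Let $\Pi''_{n,m}$ be the set of $v\in\Pi'_{n+m}$ at which $z_n$ meets two components of $\Gamma_m$, and let $s=\dim Z$. If $s=1$, these components are disjoint and $\deg\Pi''_{n,m}$ is bounded in $n$. So assume $s\geq2$. Fix $M$, and choose $C$ with $\deg\Gamma_m\leq Cd^m$ for all $m$.

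A general linear projection $\rho:Z\to\PP^s$ over $K$ is finite and, for each $m<M$, sends distinct components of $\Gamma_m$ to distinct hypersurfaces. Let $F_{m,i}$ be their equations, and put
\[F_m=\prod_iF_{m,i},\qquad G_m=\sum_iL^{\deg F_{m,i}}\,F_m/F_{m,i},\]
where $L$ is a linear form dividing no $F_m$. (We omit any $m$ with $\Gamma_m$ empty.) The forms $F_m$ and $G_m$ are coprime and have the same degree, at most $Cd^m$. Both vanish wherever two of the $F_{m,i}$ do.

Let $R$ be the homogeneous coordinate ring of $\PP^s$. By the Hilbert series of a complete intersection, the part of $R/(F_m,G_m)$ of degree $j$ has dimension at most $C^2d^{2m}\binom{j+s-2}{s-2}$. The ring $R/(F_m,G_m)^\sigma$ is filtered by at most $\sigma^2$ cyclic $R/(F_m,G_m)$-modules. Therefore the requirement
\[P\in(F_m,G_m)^{d^{M-m}}\quad\text{for all }m<M\]
imposes at most $MC^2d^{2M}\binom{T+s-2}{s-2}$ linear conditions on forms $P$ of degree $T$. Since $\binom{T+s}s>(T/s)^2\binom{T+s-2}{s-2}$, there is a non-zero solution with $T=\lceil sC\sqrt M\,d^M\rceil$.

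For $\omega$-most $n$ we have $P(\rho(z_n))\neq0$. Outside a finite set of places independent of $n$, this value has valuation at least $d^{M-m}$ at each $v\in\Pi''_{n,m}$, when the coordinates are normalized at $v$. The sets $\Pi''_{n,m}$ are disjoint for distinct $m$, so the product formula gives
\[\sum_{m<M}d^{M-m}\deg\Pi''_{n,m}\leq T\,h(z_n)+O(1),\]
where the $O(1)$ is independent of $n$. Divide by $d^{n+M}$ and take the limit along $\omega$ to obtain \eqref{sqrt}.
\end{proof}

\begin{lemma}\label{codim}
If $Y\subset X$ is closed of codimension at least two, then $\Pi(Y)$ is negligible.
\end{lemma}

\begin{proof}
Choose hypersurface sections $H_1,H_2$ of $X$ that contain $Y$ and have no common component. Since $\phi$ is finite, $\phi^{-m}(H_1)$ and $\phi^{-m}(H_2)$ have no common component. Apply Lemma \ref{gap} with $z_n=b_n$, $\Sigma=\emptyset$ and $\Gamma_m=\phi^{-m}(H_1\cup H_2)$.
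\end{proof}

\subsection*{Multiplicities}
Powers of $p$ include $1$.

\begin{lemma}\label{ram}
Let $\pi:Z\dashrightarrow X$ be a dominant rational map of varieties. There is a dense normal open set $Z'\subseteq Z$, on which $\pi$ is defined, with the following property. For each prime divisor $W$ of $Z'$, either $\pi(W)$ is dense in $X$, or it is dense in a prime divisor $E'$ and $\ord_W$ restricts on $K(X)$ to a power of $p$ times $\ord_{E'}$.
\end{lemma}

\begin{proof}
Factor $K(Z)/K(X)$ into a purely transcendental, a finite separable and a purely inseparable extension. On suitable normal open sets, these correspond to the projection from a product with affine space, an \'etale map, and a quasi-finite purely inseparable map. Ramification indices are $1$ for the first two and powers of $p$ for the third.
\end{proof}

In particular, the set $\Delta$ of prime divisors of $X$ along which the ramification index of $\phi$ is not a power of $p$ is finite.

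\begin{proposition}\label{mult}
Let $E$ be a prime divisor outside the forward orbit of $\Delta$. Let $U$ be an open set meeting $E$, and let $a$ be a regular function on $U$ with divisor $E\cap U$. Consider the $v\in\Pi_n(E)$ at which $b_n$ does not meet $X\setminus U$ and for which $v(a(b_n))$ is not a power of $p$. These places form a negligible sequence.
\end{proposition}

\begin{proof}
The places with $v(a(b_n))>e_0$ have total degree $O(d^n/e_0)$. So it suffices to fix an integer $e\geq2$, not a power of $p$, and to treat the subset $\Pi_n$ where $v(a(b_n))=e$. Let $Q$ be the largest power of $p$ dividing $e$. Then $p\nmid\binom eQ$, so
\begin{equation}\label{drop}
v\big(\partial_Q(a(b_n))\big)=e-Q\qquad\text{for }v\in\Pi_n\setminus S_0.
\end{equation}

Fix $\omega$, and let $y_1,\dots,y_N$ be the coordinates of a standard affine chart meeting $X$. When $b_n$ lies in this chart, put
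\[z_n=\big(\partial_j(y_i(b_n))\big)_{1\leq i\leq N,\ 0\leq j\leq Q}\in\mathbb A^{N(Q+1)}(K),\]
and put $z_n=0$ otherwise. By \eqref{hasse}, $h(z_n)=O(d^n)$. Let $Z\subseteq\PP^{N(Q+1)}$ be the $\omega$-closure. It is generically smooth, since its $K$-points are dense. The coordinates with $j=0$ give a dominant rational map $\pi:Z\dashrightarrow X$. Choose $\Sigma\subsetneq Z$ so that $Z'=Z\setminus\Sigma$ is smooth, lies in affine space, and satisfies Lemma \ref{ram}.

Because $\phi$ is polarized, $a_m=a\circ\phi^m$ is a quotient of polynomials in the $y_i$ of degree $O(d^m)$. By the Leibniz rule there is a rational function $a_m'$ on $Z$, again a quotient of polynomials of degree $O(d^m)$, such that
\[a'_m(z_n)=\partial_Q(a(b_{n+m}))\qquad\text{for $\omega$-most }n.\]
If $a'_m=0$, then $\Pi_{n+m}\subseteq S_0$ for $\omega$-most $n$, and we take $\Gamma_m=\emptyset$ and $S_m=S_0$. Otherwise let $\Gamma_m$ be the closure of the zeros and poles of $a_m$ and $a'_m$ on $Z'$. It has degree $O(d^m)$ by B\'ezout's theorem. Choose $S_m\supseteq S_0$ so that, outside $S_m$, the variety $Z'$ has a smooth model on which the divisors of $a_m$ and $a'_m$ have no vertical components, and the relevant morphisms spread out.

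Suppose that at some $v\in\Pi_{n+m}\setminus S_m$ the point $z_n$ meets neither $\Sigma$ nor two components of $\Gamma_m$. As $e>0$, it meets exactly one component $W$, say with intersection multiplicity $\lambda$. By \eqref{drop},
\[e=\lambda\ord_W(a_m),\qquad e-Q=\lambda\ord_W(a'_m).\]
Hence $\lambda$ divides $Q$.

Since $\ord_W(a_m)>0$, the image of $W$ is dense in a prime divisor $E'$, and $\phi^m(E')$ is a zero of $a$ which $b_{n+m}$ meets at $v$. All zeros of $a$ other than $E$ lie in $X\setminus U$, so $\phi^m(E')=E$. Lemma \ref{ram} and the hypothesis on $E$ now show that $\ord_W(a_m)$ is a power of $p$. Then $e$ is a power of $p$, a contradiction. So Lemma \ref{gap} applies.
\end{proof}

\subsection*{Subvarieties of small height}
For an irreducible subvariety $W\subseteq\PP^N_{\bar K}$, let $h(W)$ be the height of its Chow form, and put $\bar h(W)=h(W)/\deg W$. We use two standard facts; see \cite{BGS,Gub,Zh}.
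\begin{enumerate}
\item[(H1)] Every component $W''$ of $W\cap W'$ satisfies $\deg W''\leq\deg W\deg W'$ and $h(W'')\leq h(W)\deg W'+h(W')\deg W$.
\item[(H2)] There is a canonical height on the irreducible subvarieties of $X_{\bar K}$, with $\hat h(\phi(W))=d\,\hat h(W)$ and $\hat h(W)=\bar h(W)+O(1)$ uniformly in $W$.
\end{enumerate}
Over a function field, $h(W)$ is the top self-intersection of $\mathcal O(1)$ on the closure of $W$ over the base curve. Then (H1) follows by cutting the ruled join with hyperplanes. For (H2), the nef models of $\phi^*\mathcal O(1)$ and $\mathcal O(d)$ differ by a vertical divisor, so $\bar h(\phi(W))=d\,\bar h(W)+O(1)$, and Tate's limit applies.

\begin{lemma}\label{small}
For almost all $\omega$ there is no sequence of irreducible subvarieties $W_n\subsetneq X_{\bar K}$ of bounded degree such that $b_n\in W_n$ for $\omega$-most $n$ and $\lim_\omega d^{-n}h(W_n)=0$.
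\end{lemma}

\begin{proof}
Let $\eta_{s,\delta}(n)\in[0,\infty]$ be the infimum of $\bar h(W)$ over the irreducible $W\subseteq X_{\bar K}$ of dimension $s$ and degree at most $\delta$ that contain $b_n$. We show by induction on $s<\dim X$ that $\lim_\omega d^{-n}\eta_{s,\delta}(n)>0$ for all $\delta$ and almost all $\omega$. For $s=0$ this holds because $\hat h(b)>0$.

Let $s\geq1$, and suppose that the closed set $\mathcal B$ on which this limit vanishes has positive measure for some $\delta$. Whenever $\eta_{s,\delta}(n)$ is finite, choose $W_n$ attaining it to within $1$. By (H1) and the induction hypothesis, almost every $\omega\in\mathcal B$ has the following uniqueness property.
\begin{enumerate}
\item[(U)] For each $\delta'$ there is $c>0$ such that, if $W'_n\ni b_n$ are irreducible of dimension $s$ and degree at most $\delta'$ with $\lim_\omega d^{-n}\bar h(W'_n)<c$, then $W'_n=W_n$ for $\omega$-most $n$.
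\end{enumerate}
Indeed, otherwise a component of $W_n\cap W'_n$ through $b_n$ would have smaller dimension, bounded degree and too small a height.

For $\omega\in\mathcal B$, let $\delta_0$ be the degree of $W_n$ for $\omega$-most $n$, and let $\mathcal T$ be the $\omega$-closure of the Chow points of the $W_n$. By (R), we can choose $\omega\in\mathcal B$ and $r\geq1$ such that $\omega+r\in\mathcal B$ has the same pair $(\delta_0,\mathcal T)$, and such that (U) holds at both. By (H2) and (U) at $\omega+r$, we have $\phi^r(W_n)=W_{n+r}$ for $\omega$-most $n$.

Let $\mathbb K$ be the ultrapower of $\bar K$ along $\omega$, and let $\mathbf W$ be the subvariety of $X_{\mathbb K}$ defined by $(W_n)$. The Chow points of $\mathbf W$ and $\phi^r(\mathbf W)$ are both generic in $\mathcal T$ over $K$. Hence $\phi^r(\mathbf W)=\sigma(\mathbf W)$ for some $\sigma\in\operatorname{Aut}(\mathbb K/K)$. It follows that $\phi^{jr}(\mathbf W)=\sigma^j(\mathbf W)$ has degree $\delta_0$ for every $j$. Thus $\phi^{jr}_*\mathbf W$ is $d^{jrs}$ times an effective cycle of degree $\delta_0$. Push-forward commutes with specialization of cycles \cite[\S20.3]{Ful}. Therefore
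\[\deg\phi^{jr}(W_n)\leq\delta_0\quad\text{for all $j\geq0$, whenever the Chow point of $W_n$ lies in $\mathcal T$.}\]

Choose such an index $n_0$ in the residue class modulo $r$ that belongs to $\omega$, with $d^{-n_0}\hat h(W_{n_0})<c$. Here $c$ is the constant of (U) for $\delta'=\delta_0$. For $n\geq n_0$ in this class, put $W'_n=\phi^{n-n_0}(W_{n_0})$. By (U), $W'_n=W_n$ for $\omega$-most $n$, so
\[d^{-n_0}\hat h(W_{n_0})=\lim_\omega d^{-n}\hat h(W_n)=0.\]
The $W'_n$ thus have bounded degree and height, and they are defined over one finite extension of $K$. By Northcott's theorem they are finite in number. This contradicts Lemma \ref{generic}.
\end{proof}

\subsection*{The number of prime divisors}
Hypotheses (a) and (b) are used only in the next proposition.

\begin{proposition}\label{radical}
If $E$ is a prime divisor that is not periodic, then $\|\Pi(E)\|_\omega>0$ for almost all $\omega$.
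\end{proposition}

\begin{proof}
For each $\omega$, consider
\[C(\omega)=\{w\in K(X):\text{for each }j\geq1,\ \partial_j(w(b_n))=0\text{ for $\omega$-most }n\}.\]
This is a subfield of $K(X)$ containing $k$, so it is finitely generated over $k$. Thus $C(\omega)$ is a Borel function of $\omega$ with countably many values. Moreover, $w\in C(\omega+r)$ if and only if $w\circ\phi^r\in C(\omega)$.

Suppose that the proposition fails. By (R), there is an $\omega$ satisfying Lemma \ref{small} such that
\begin{enumerate}
\item[(i)] $\|\Pi(E)\|_{\omega+m}=0$ for infinitely many $m\geq0$, and
\item[(ii)] $C=C(\omega)$ is stable under $w\mapsto w\circ\phi^r$ for some $r\geq1$.
\end{enumerate}

\emph{Step 1: $C$ contains a non-constant function.} Since $E$ is not periodic, the divisors $\phi^{-m}(E)$ have no components in common. By (i), there are infinitely many prime divisors $E'$ with $\|\Pi(E')\|_\omega=0$. The divisor class group of a normal variety over a finitely generated field is finitely generated \cite{Kahn}. So we can find $1+\dim X$ functions $u_i\in K(X)^\times$ whose divisors are linearly independent and supported on such $E'$.

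The $u_i$ are algebraically dependent over $K$. Take a relation with the fewest monomials and divide by one of its terms. This gives
\[w_1+\dots+w_g=1,\]
where each $w_i$ is a scalar multiple of a non-constant Laurent monomial in the $u$'s. By minimality, the $w_i$ are linearly independent over $K$.

Fix $j\geq1$, and put $\rho_i(n)=\partial_j(w_i(b_n))/w_i(b_n)$. Then
\[\sum_i\rho_i(n)\,w_i(b_n)=0\]
for $\omega$-most $n$. Apart from finitely many places, the zeros and poles of $w_i(b_n)$ lie in the sets $\Pi_n(E')$ above. Hence $\lim_\omega d^{-n}h(\rho_i(n))=0$ by \eqref{hasse}. If the $\rho_i(n)$ do not all vanish, then $b_n$ lies on a hypersurface of bounded degree that does not contain $X$ and has height $O(1+\sum_ih(\rho_i(n)))$. By (H1) and Lemma \ref{small}, this cannot happen for $\omega$-most $n$. So all the $w_i$ belong to $C$.

\emph{Step 2: hypothesis \textup{(a)}.} The element $t$ is transcendental over $C$. Indeed, given a relation $\sum_{i\leq j}c_it^i=0$ with $c_i\in C$ and $j\geq1$, evaluating at $b_n$ and applying $\partial_j$ gives $c_j=0$. Thus $C$ and $K$ are algebraically independent over $k$. By Step 1, $C$ is the function field of a $k$-variety $X_0$ of positive dimension, which is geometrically integral as $k$ is algebraically closed in $K(X)$. The inclusion $C\subseteq K(X)$ defines a dominant rational map $X\dashrightarrow X_0\times_kK$. By (ii) this is an isotrivial factor, contrary to (a).

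\emph{Step 3: hypothesis \textup{(b)}.} Put $\psi=\phi^r$. Let $V$ be its \'etale locus, and choose $n_0$ with $b_n\in V$ for $n\geq n_0$. Let $\mathcal R$ be the set of $n\geq n_0$ in the residue class modulo $r$ that belongs to $\omega$.

Fix $Q\geq2$, and let $J\to X$ be the prolongation space whose points over a $K$-algebra $A$ are
\[J(A)=X\big(A[\varepsilon]/(\varepsilon^Q)\big),\]
where $K$ acts on $A[\varepsilon]/(\varepsilon^Q)$ through $\sum_j\partial_j\varepsilon^j$; see \cite{MS}. Each $x\in X(K)$ has a canonical lift $\nabla x\in J(K)$. A function $w$ regular on an open set gives functions $w^{(j)}$, $j<Q$, above that set, with $w^{(j)}(\nabla x)=\partial_j(w(x))$. The map $\psi$ induces $J\psi:J\to J$, with
\[J\psi(\nabla x)=\nabla\psi(x),\qquad (w\circ\psi)^{(j)}=w^{(j)}\circ J\psi.\]
By infinitesimal lifting, the restriction $J|_V\to J$ of $J\psi$ is the base change of $\psi:V\to X$. In particular it is \'etale.

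Let $\Lambda_\eta$ be the closed subset of the generic fiber of $J\to X$ defined by $w^{(j)}=0$ for $w\in C$ and $1\leq j<Q$. It suffices to let $w$ run over generators of $C$. Let $\Lambda$ be the closure of $\Lambda_\eta$ in $J$. Over a dense open subset of $X$ it is defined by the same finitely many equations, so $\nabla b_n\in\Lambda$ for $\omega$-most $n$.

By (ii), $(J\psi)^{-1}(\Lambda_\eta)$ contains $\Lambda_\eta$. It is also the base change of $\Lambda_\eta$ along $\psi^*:K(X)\to K(X)$. So the two sets have the same number of geometric components in each dimension, and they are therefore equal. As \'etale maps are open, $(J\psi)^{-1}(\Lambda)$ and $\Lambda$ agree over $V$. Going backward along the orbit, we find that $\nabla b_n\in\Lambda$ for \emph{every} $n\in\mathcal R$.

The set $\mathcal R$ does not depend on $Q$. Hence, if $n\in\mathcal R$ and $w_1$ is regular at $b_n$, then $\partial_j(w_1(b_n))=0$ for all $j\geq1$, and so $w_1(b_n)\in k$. Since $k$ is finite, $w_1$ takes a single value at $b_n$ for $\omega$-most $n$. By Lemma \ref{generic} it is constant, contrary to Step 1.
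\end{proof}

\begin{proof}[Proof (Theorem \ref{main})]
Let $\mathcal F$ be the forward orbit of the finite set consisting of $\Delta$ and the components of $D$. Only finitely many members of $\mathcal F$ are mapped into $D$ by an iterate of $\phi$. Indeed, the orbit of a prime divisor is either finite or contains only finitely many terms lying in $D$. A prime divisor is new at no more than one level. So for $m$ large, no new component at level $m$ belongs to $\mathcal F$.

Fix such an $m$ and a new component $E$, of multiplicity $\nu$ in $(\phi^m)^*D$. In case (2), choose it with $\ell\nmid\nu$. Since $\phi^m(E)\subseteq D$ and $E\notin\mathcal F$, the divisor $E$ is not periodic. Choose $a$ and $U$ as in Proposition \ref{mult}, with $(\phi^m)^*D$ defined by $a^\nu$ on $U$. Let $\Pi^*_n$ be the set of $v\in\Pi_n(E)$ such that
\begin{enumerate}
\item[(i)] $b_n$ does not meet $X\setminus U$ at $v$,
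\item[(ii)] $v(a(b_n))$ is a power of $p$, and
\item[(iii)] $v\notin\Pi_j(D)$ for all $j<n+m$.
\end{enumerate}

The places failing (i) are negligible by Lemma \ref{codim}, applied to $E\setminus U$. Of the rest, those failing (ii) are negligible by Proposition \ref{mult}. For (iii), fix $I\geq1$. The sets $\Pi_j(D)$ with $j<n-I$ have total degree $O(d^{n-I})$. If $v\in\Pi_n(E)\cap\Pi_j(D)$ with $n-I\leq j<n+m$, then, apart from finitely many $v$, the point $b_n$ meets
\[Y_I=E\cap\Big(\bigcup_{0\leq i<m}\phi^{-i}(D)\ \cup\bigcup_{1\leq i\leq I}\phi^i(D)\Big)\]
at $v$. This set has codimension at least two, because $E$ is new and $E\notin\mathcal F$. Apply Lemma \ref{codim} and let $I\to\infty$. With Proposition \ref{radical}, we obtain
\begin{equation}\label{positive}
\|\Pi^*\|_\omega=\|\Pi(E)\|_\omega>0\qquad\text{for almost all }\omega.
\end{equation}

For $v\in\Pi^*_n$ outside a fixed finite set, $v(b_{n+m},D)=\nu\,v(a(b_n))$ is $\nu$ times a power of $p$. By (iii), $v$ is a primitive prime divisor of $b_{n+m}$, and in case (2) it is $\ell$-primitive. So $\deg\mathcal P_{n+m}\geq\deg\Pi^*_n-O(1)$.

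Finally, suppose that $\mathcal E=\{n:\deg\mathcal P_n\leq\epsilon_nd^n\}$ does not have Banach density zero, and choose $\mu$ as in \eqref{corr}. Then $\|\Pi^*\|_{\omega-m}=0$ whenever $\mathcal E\in\omega$, which contradicts \eqref{positive}. The statements about Zsigmondy sets are the case $\epsilon_n=0$.
\end{proof}

\begin{remark}\label{converse}
By Lemma \ref{generic} and \eqref{corr}, the $n$ with $b_n\in D$ have Banach density zero. Also, each place is primitive for at most one $n$. Suppose that there is no new component at level $m$. Then, apart from finitely many places, wherever $b_{n+m}$ meets $D$ so does one of $b_n,\dots,b_{n+m-1}$. So $\cZ(\phi,b,D)$ has density one. If $X$ is smooth and $D$ is $\ell$-exceptional, write $(\phi^m)^*D=\ell D'+D''$ with $D''$ supported on earlier levels. The same argument shows that $\cZ(\phi,b,D,\ell)$ has density one.
\end{remark}

\section{Dynamical Galois Groups and Examples}

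Note first that if $D\neq0$ and every $(\phi^m)^*D$ is reduced, then $D$ is not $\ell$-exceptional for any $\ell$. Indeed, $(\phi^m)^*D$ has degree $d^m\deg D$, which exceeds $\sum_{i<m}d^i\deg D$, so it has a new component.

\begin{proof}[Proof (Corollary \ref{difference})]
Take $X=\PP^1\times\PP^1$ and let $D$ be the diagonal. Both $\alpha$ and $\beta$ are wandering, so their orbits eventually avoid the critical points, and (b) holds. A repeated factor of $\phi_1^m(x)-\phi_2^m(y)$ would divide both $(\phi_1^m)'(x)$ and $(\phi_2^m)'(y)$, which is impossible. So all pull-backs of $D$ are reduced, and Theorem \ref{main} applies. Outside finitely many places, $v(b_n,D)$ is the valuation of $\phi_1^n(\alpha)-\phi_2^n(\beta)$.
\end{proof}

\begin{proof}[Proof (Corollary \ref{galois})]
We adapt Stoll's argument \cite{Stoll}. Let $n\geq2$. The field $K_n$ is generated over $K_{n-1}$ by the square roots of the $s2^{n-1}$ elements $\alpha-c_i$, where $\phi_i^{n-1}(\alpha)=0$. If its degree is not maximal, the relations among these elements modulo squares form a non-zero $\FF_2$-representation of the $2$-group $\operatorname{Gal}(K_{n-1}/K)$. Such a representation has a non-zero invariant vector. The group is transitive on the roots of each $\phi_i^{n-1}$, and $\prod_\alpha(\alpha-c_i)=\phi_i^n(\gamma_i)$. Hence, for some non-empty $I\subseteq\{1,\dots,s\}$, the product $\prod_{i\in I}\phi_i^n(\gamma_i)$ is a square in $K_{n-1}$.

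We have $\operatorname{disc}(\phi_i^m)=\pm2^{2^m}\operatorname{disc}(\phi_i^{m-1})^2\,\phi_i^m(\gamma_i)$. So $\phi_i^m(\gamma_i)\neq0$ for $m\geq1$, and outside a fixed finite set $K_{n-1}/K$ is ramified only at places dividing some $\phi_i^m(\gamma_i)$ with $1\leq m<n$. At all other places the product has even valuation. With finitely many exceptions, it follows that $n\in\cZ(\phi,b,D_I,2)$, where
\[\phi=\phi_1\times\dots\times\phi_s,\qquad b=(\gamma_1,\dots,\gamma_s),\qquad D_I=\sum_{i\in I}\{x_i=0\}+2\sum_{i\notin I}\{x_i=0\}.\]
For $i\in I$, the divisor $\{\phi_i^m(x_i)=0\}$ is new at level $m$ and has multiplicity one. Condition (b) holds since each $\gamma_i$ is wandering. Now apply Theorem \ref{main} to each of the finitely many $D_I$.
\end{proof}

\begin{proof}[Proof (Theorem \ref{example})]
The map $\phi$ extends to an endomorphism of $\PP^2$ of degree $p$. It is \'etale on $\mathbb A^2$, and the line at infinity is totally invariant. So (b) holds and all pull-backs of $D$ are reduced.

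Let $g\mapsto\Phi_g$ be the Carlitz module, that is, the ring homomorphism from $\FF_p[T]$ to additive polynomials with $\Phi_T(x)=x^p+tx$. Then $\phi=\Phi_T\times\Phi_{1-T}$. Writing $b_n=(x_n,y_n)$, we have
\[x_n=\Phi_{T^n}(t),\qquad y_n-x_n=\Phi_{g_n}(t),\qquad g_n=(1-T)^n-T^n.\]
Since $p$ is odd, $\Phi_g(t)$ has degree $p^{\deg g}$ in $t$ for $g\neq0$. If $Q$ is a power of $p$, then
\[g_{2Q}=(1-T^Q)^2-T^{2Q}=1-2T^Q=g_Q.\]
Thus $y_{2Q}-x_{2Q}=y_Q-x_Q\neq0$, and no finite place is a primitive prime divisor of $b_{2Q}$. The infinite place is primitive at most once. So $2Q\in\cZ(\phi,b,D)$ for all large $Q$.

At $b_{2Q}$, the monomial $x^i(y-x)^j$ has degree $ip^{2Q}+jp^Q$ in $t$. For large $Q$, any fixed non-zero polynomial in $x$ and $y-x$ therefore has a single term of largest degree, and does not vanish at $b_{2Q}$. Hence these points are Zariski dense.

It remains to exclude an isotrivial factor $\pi\circ\phi^r=\psi\circ\pi$. We work over $\bar K$. The periodic points of $\phi$ are dense, so we may choose one, $z\in\mathbb A^2$, at which $\pi$ is defined and flat. Let $n$ be a multiple of $r$ with $\phi^n(z)=z$. Let $(A,\mathfrak a)\subseteq(B,\mathfrak b)$ be the local rings at $\pi(z)$ and $z$. By faithful flatness, $B\cap\operatorname{Frac}A=A$. So $(\phi^n)^*$ preserves $A$, which means that $\psi^{n/r}$ is defined at $\pi(z)$ and fixes it.

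By faithful flatness and Krull's intersection theorem, $\mathfrak a/\mathfrak a^2$ embeds in $\mathfrak b/(\mathfrak a^2B+\mathfrak b^j)$ for large $j$. The eigenvalues of $(\phi^n)^*$ on $\mathfrak b/\mathfrak b^j$ have the form $t^{ni}(1-t)^{ni'}$ with $i+i'\geq1$. So the eigenvalues of $\psi^{n/r}$ on the non-zero space $\mathfrak a/\mathfrak a^2$ are transcendental over $k$. None equals $1$, so $\pi(z)$ is an isolated fixed point of a map defined over $k$. It is then a $\bar k$-point, and the eigenvalues lie in $\bar k$. This is a contradiction.
\end{proof}

\begin{proposition}\label{needed}
Theorem \ref{main}\textup{(2)} is false if both \textup{(a)} and \textup{(b)} are omitted.
\end{proposition}

\begin{proof}
Let $K=\FF_p(t)$ and $g(x)=x^p-x$. On $\PP^1\times\PP^1$ take
\[\phi(x,y)=\big(g(x)^{p^{p-1}},\,y^{p^p}\big),\qquad b=(t,t),\qquad D=\{x=0\}+\ell\,\{y=t\}.\]
Then $b_n=(x_n,y_n)=\big(g^n(t)^{p^{(p-1)n}},\,t^{p^{pn}}\big)$, and $g^{p^j}(t)=t^{p^{p^j}}-t$. When $n$ is a power of $p$, we get $y_n-x_n=t^{p^{(p-1)n}}$. Comparing degrees as in the previous proof shows that the orbit is dense. The roots of $g^m$ that are not roots of $g^{m-1}$ give new components of multiplicity $p^{(p-1)m}$, so $D$ is not $\ell$-exceptional.

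Given $n\geq2$, let $m$ be the power of $p$ with $m<n\leq pm$. Then $g^n(t)$ divides $g^{pm}(t)=y_m-t$. So no prime dividing $x_n$ is primitive, and every finite primitive prime divisor of $b_n$ has valuation divisible by $\ell$. Hence $\cZ(\phi,b,D,\ell)$ is cofinite.
\end{proof}

Theorem \ref{example} gives a Zsigmondy set with $\gg\log M$ elements up to $M$. We expect that nothing much worse can occur.

\begin{conjecture}
Under the hypotheses of Theorem \ref{main}\textup{(2)}, there is a constant $A$ such that $\cZ(\phi,b,D,\ell)$ has $O((\log M)^A)$ elements up to $M$.
\end{conjecture}

\begin{remark}
The Zsigmondy set contains every $n$ with $\phi^n(b)\in D$. So any rate in Theorem \ref{main} includes a quantitative form of the dynamical Mordell--Lang problem in characteristic $p$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AV} D. Abramovich and J. F. Voloch, \emph{Toward a proof of the Mordell--Lang conjecture in characteristic $p$}, Internat. Math. Res. Notices (1992), 103--115.
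\bibitem{BGT} J. P. Bell, D. Ghioca and T. J. Tucker, \emph{The dynamical Mordell--Lang problem for Noetherian spaces}, Funct. Approx. Comment. Math. 53 (2015), 313--328.
\bibitem{BGS} J.-B. Bost, H. Gillet and C. Soul\'e, \emph{Heights of projective varieties and positive Green forms}, J. Amer. Math. Soc. 7 (1994), 903--1027.
\bibitem{CHT} A. Carney, W. Hindes and T. J. Tucker, \emph{Integral points in orbits in characteristic $p$}, arXiv:2108.03123.
\bibitem{CGLN} S. Coccia, D. Ghioca, J. Lee and G. Nam, \emph{Intersection of orbits for polynomials in characteristic $p$}, arXiv:2408.06937.
\bibitem{Ful} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem{GP} N. Garcia-Fritz and H. Pasten, \emph{A criterion for non-density of integral points}, arXiv:2311.17701.
\bibitem{GNT} C. Gratton, K. Nguyen and T. J. Tucker, \emph{ABC implies primitive prime divisors in arithmetic dynamics}, arXiv:1208.2989.
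\bibitem{Gub} W. Gubler, \emph{Local and canonical heights of subvarieties}, Ann. Sc. Norm. Super. Pisa (5) 2 (2003), 711--760.
\bibitem{H} W. Hindes, \emph{Prime divisors in polynomial orbits over function fields}, arXiv:1504.08334.
\bibitem{HJ} W. Hindes and R. Jones, \emph{Riccati equations and polynomial dynamics over function fields}, arXiv:1710.04332.
\bibitem{Int} \emph{Integral points on the orbits for endomorphisms of projective spaces}, arXiv:2612.23912.
\bibitem{Kahn} B. Kahn, \emph{Sur le groupe des classes d'un sch\'ema arithm\'etique}, Bull. Soc. Math. France 134 (2006), 395--415.
\bibitem{Mason} R. C. Mason, \emph{Diophantine equations over function fields}, Cambridge Univ. Press, 1984.
\bibitem{Mat1} Y. Matsuzawa, \emph{Vojta's conjecture, heights associated with subschemes, and primitive prime divisors in arithmetic dynamics}, arXiv:2012.04693.
\bibitem{Mat2} Y. Matsuzawa, \emph{Growth of generalized greatest common divisors along orbits of self-rational maps on projective varieties}, arXiv:2507.05027.
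\bibitem{MS} R. Moosa and T. Scanlon, \emph{Jet and prolongation spaces}, J. Inst. Math. Jussieu 9 (2010), 391--430.
\bibitem{Pet} C. Petsche, \emph{On the distribution of orbits in affine varieties}, arXiv:1401.3425.
\bibitem{Sil} J. H. Silverman, \emph{Primitive divisors, dynamical Zsigmondy sets, and Vojta's conjecture}, arXiv:1209.3491.
\bibitem{Stoll} M. Stoll, \emph{Galois groups over $\mathbb Q$ of some iterated polynomials}, Arch. Math. 59 (1992), 239--244.
\bibitem{XY} J. Xie and S. Yang, \emph{Height arguments toward the dynamical Mordell--Lang problem in arbitrary characteristic}, arXiv:2504.01563.
\bibitem{Zh} S. Zhang, \emph{Small points and adelic metrics}, J. Algebraic Geom. 4 (1995), 281--300.
\end{thebibliography}
\end{document}
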